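\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}_\omega}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Can}{\prescript{\omega}{}{2}}
\newcommand{\Tree}{\prescript{<\omega}{}{2}}
\newcommand{\Pow}{\prescript{\omega}{}{\mathbb{C}}_\omega}
\newcommand{\RC}{\mathbf{R}(\Pow/\Fin)}
\newcommand{\RP}{\mathbf{R}(\mathcal{P}(\omega)/\mathrm{fin})}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\leT}{\le_\mathrm{T}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
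\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiterX{\Set}[2]{\{}{\}}{#1\:\delimsize\vert\:\mathopen{}#2}
\DeclarePairedDelimiterX{\Seq}[2]{\langle}{\rangle}{#1\:\delimsize\vert\:\mathopen{}#2}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Meagre sets, diamonds, and ultrafilters on the Cohen algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brendle, Hru\v{s}\'ak, and Parente proved that no ultrafilter on the Cohen algebra has a base of size less than $\cof(\M)$, and that a parametrized diamond principle yields one with a base of size $\aleph_1$. We give short direct proofs of both statements, carried out in the algebra of regular open subsets of the Cantor space. We also recover their computation of the reaping and splitting numbers of the reduced power of this algebra.
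\end{abstract}

\maketitle

\section{Introduction}

Let $\B$ be an infinite Boolean algebra; its \emph{ultrafilter number} $\uu(\B)$ is the least size of a base of a non-principal ultrafilter on $\B$. For the random algebra, a theorem of Burke~\cite{Burke} implies that this cardinal is at least the cofinality of the null ideal. For the Cohen algebra $\C$, the lower bounds $\uu$ and $\dd$ were obtained by Brendle and Parente~\cite[Section 3]{BP}. Later, Brendle, Hru\v{s}\'ak, and Parente~\cite[Corollary 5.7]{BHP} proved that $\cof(\M)\le\uu(\C)$, where $\M$ is the meagre ideal, and that the parametrized diamond principle $\diamondsuit(\RC)$ implies $\uu(\C)=\aleph_1$. The purpose of this paper is to give a simpler proof of their theorem.

In \cite{BHP}, the lower bound comes from a chain of reductions. It leads from ultrafilters on $\C$ to ultrafilters on the reduced power $\Pow/\Fin$, then to reaping families, to divergent sequences of rationals, and to dense sets of rationals. At that point, a characterization of $\cof(\M)$ due to Balcar, Hern\'andez-Hern\'andez, and Hru\v{s}\'ak~\cite[Theorem 1.6]{BHH} is invoked. We need neither the chain nor the characterization. An ultrafilter of regular open sets converges to a point $z$ of the Cantor space. With each member $b$ we associate the set of reals $x$ such that, for almost all $n$, overwriting the first $n$ digits of $x$ with those of $z$ gives a point outside $b$. These sets are meagre and, as $b$ ranges over a base, they are cofinal in $\M$.

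For the diamond principle, the proof in \cite{BHP} adapts an argument of Moore, Hru\v{s}\'ak, and D\v{z}amonja~\cite[Theorem 7.8]{MHD}. It builds a decreasing $\omega_1$-sequence in the reduced power, by means of Borel isomorphisms between $\C$ and all its relative algebras, and then transfers the resulting ultrafilter to $\C$. We use the guessing sequence in the same way, but work in $\C$ itself and maintain only the finite intersection property. No transfer is then required, and the isomorphisms are replaced by the operation of prefixing a finite string. Our argument is specific to the Cohen algebra, whereas \cite[Theorem 5.5]{BHP} is stated for a class of Borel algebras.

Section~\ref{section:prelim} fixes the notation and the coding, and Section~\ref{section:ult} contains the proof of the theorem, which is stated as Corollary~\ref{corollary:main}. In Section~\ref{section:reap}, which is not needed for that proof, we show that the same method also gives the results of \cite{BHP} on the reaping relation of $\Pow/\Fin$.

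\section{Regular open sets and relational systems}\label{section:prelim}

Every Borel subset of $\Can$ differs by a meagre set from exactly one regular open set; see Oxtoby~\cite[Chapter 4]{Oxtoby}. Accordingly, we take $\C$ to be the complete Boolean algebra of regular open subsets of $\Can$. Its order is inclusion, finite meets are intersections, $\neg c$ is the complement of the closure of $c$, and the supremum of a family is the interior of the closure of its union. The boundary $\partial c=\Can\setminus(c\cup\neg c)$ is nowhere dense. As $\C$ is atomless, all its ultrafilters are non-principal.

For $s\in\Tree$ and $c\in\C$, let
\[
N_s=\Set{x\in\Can}{s\subset x},\quad s\cat c=\Set{s\cat y}{y\in c},\quad c/s=\Set{y\in\Can}{s\cat y\in c}.
\]
Since $y\mapsto s\cat y$ is a homeomorphism of $\Can$ onto the clopen set $N_s$, both $s\cat c$ and $c/s$ belong to $\C$, and $\neg(c/s)=(\neg c)/s$. We fix an enumeration of $\Tree$ in type $\omega$. Throughout, ``almost all'' means ``all but finitely many''.

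We use the terminology of Vojt\'a\v{s}~\cite{Vojtas} and Blass~\cite{Blass}, with the conventions of \cite{BHP}. A \emph{relational system} is a triple $\mathbf{A}=\langle A_-,A,A_+\rangle$ with $A\subseteq A_-\times A_+$. We write $\mathbf{A}\leT\mathbf{B}$ if there are maps $\varphi_-\colon A_-\to B_-$ and $\varphi_+\colon B_+\to A_+$ such that $\varphi_-(a)\mathrel{B}b$ always implies $a\mathrel{A}\varphi_+(b)$. The system $\mathbf{A}$ is \emph{Borel} if its three components are Borel subsets of Polish spaces, each element of $A_-$ is related to some element of $A_+$, and no element of $A_+$ is related to all elements of $A_-$.

\begin{definition}
Let $\Fin$ be the set of $r\in\Pow$ such that $r(n)=\emptyset$ for almost all $n$. The \emph{reaping relation} of the reduced power, written in terms of representatives, is
\[
\RC=\langle\Pow,R,\Pow\setminus\Fin\rangle,
\]
where $h\mathrel{R}r$ means that either $r(n)\subseteq h(n)$ for almost all $n$, or $r(n)\subseteq\neg h(n)$ for almost all $n$.
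\end{definition}

The \emph{code} of $c\in\C$ is the set $\hat c=\Set{s\in\Tree}{N_s\subseteq c}$. These are the canonical codes of \cite[Proposition 5.6]{BHP}, and through them we regard $\C$ as a subset of the Polish space $\mathcal{P}(\Tree)$.

\begin{proposition}\label{proposition:borel}
The relational system $\RC$ is Borel.
\end{proposition}
\begin{proof}
A set $a\subseteq\Tree$ is a code if and only if it is closed under extensions and, for every $s$,
\[
s\in a\iff(\forall t\supseteq s)(\exists u\supseteq t)(u\in a).
\]
Indeed, for $a$ closed under extensions, the right-hand side says that $N_s\subseteq\bigvee_{u\in a}N_u$. This is a Borel condition on $a$. Moreover, $b\subseteq c$ is equivalent to $\hat b\subseteq\hat c$, and $b\subseteq\neg c$ is equivalent to $\hat b\cap\hat c=\emptyset$. Hence all three components are Borel.

Each $h\in\Pow$ is related to itself or to its pointwise complement, since these are not both in $\Fin$. Given $r\notin\Fin$, choose $h$ so that every non-empty $r(n)$ meets both $h(n)$ and $\neg h(n)$; then $h\mathrel{R}r$ fails.
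\end{proof}

\begin{definition}[{Moore, Hru\v{s}\'ak, and D\v{z}amonja~\cite[Definition 4.4]{MHD}}]
Let $\mathbf{A}$ be a Borel relational system. The principle $\diamondsuit(\mathbf{A})$ asserts that, whenever $F\colon\prescript{<\omega_1}{}{2}\to A_-$ is Borel on each level $\prescript{\delta}{}{2}$, there is $g\colon\omega_1\to A_+$ such that $\Set{\delta<\omega_1}{F(f\rest\delta)\mathrel{A}g(\delta)}$ is stationary for all $f\colon\omega_1\to 2$.
\end{definition}

By the usual coding, the principle applies to sequences of regular open sets.

\begin{lemma}\label{lemma:coding}
Assume $\diamondsuit(\RC)$, and let $F_\delta\colon\C\times\prescript{\delta}{}{\mathbb{C}}_\omega\to\Pow$ be Borel for each limit ordinal $\delta<\omega_1$. Then there is $g\colon\omega_1\to\Pow\setminus\Fin$ such that, for all $c\in\C$ and $\vec b\colon\omega_1\to\C$, some limit $\delta$ satisfies $F_\delta(c,\vec b\rest\delta)\mathrel{R}g(\delta)$.
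\end{lemma}
\begin{proof}
Represent $\langle c,\vec b\rangle$ by the function $f\colon\omega_1\to 2$ which lists the codes of $c,b_0,b_1,\dots$ in consecutive blocks of length $\omega$. The ordinals $\delta>0$ with $\omega\cdot\delta=\delta$ form a club of limit ordinals, and for these $f\rest\delta$ is the list of $\langle c,\vec b\rest\delta\rangle$. On such a level, let $F$ act as $F_\delta$ on the Borel set of all lists of codes. Give $F$ a constant value everywhere else, and apply the principle to $F$.
\end{proof}

\section{Ultrafilter numbers}\label{section:ult}

We begin with an elementary fact about boundaries. Its proof, by halving the members of an antichain, uses the same device as the proof of \cite[Theorem 4.8]{BHP}.

\begin{lemma}\label{lemma:boundary}
For every nowhere dense $E\subseteq\Can$ there is $c\in\C$ such that both $c$ and $\neg c$ are disjoint from $E$.
\end{lemma}
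\begin{proof}
Let $A$ be the set of minimal $s\in\Tree$ such that $N_s\cap E=\emptyset$, and let $c=\bigvee_{s\in A}N_{s\cat 0}$. The members of $A$ are pairwise incompatible, so $N_{s\cat 1}\subseteq\neg c$ for all $s\in A$. If $N_t$ meets $E$, then $t$ has an extension in $A$, because $E$ is nowhere dense. Thus every neighbourhood of a point of $E$ meets both $c$ and $\neg c$. As these are disjoint open sets, neither contains a point of $E$.
\end{proof}

The lower bound is a consequence of the following theorem.

\begin{theorem}\label{theorem:lower}
If $U$ is an ultrafilter on $\C$, then $\langle\M,\subseteq,\M\rangle\leT\langle U,\supseteq,U\rangle$. In particular, every base of $U$ has size at least $\cof(\M)$.
\end{theorem}
\begin{proof}
By compactness, some $z\in\Can$ lies in the closure of every member of $U$. Let $\pi_n(x)$ be the result of replacing the first $n$ digits of $x\in\Can$ with those of $z$. For each $s$ of length $n$, the map $\pi_n$ takes $N_s$ homeomorphically onto $N_{z\rest n}$.

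Given $b\in U$, define
\[
M_b=\Set{x\in\Can}{\pi_n(x)\notin b\text{ for almost all }n}.
\]
Since $b$ meets $N_{z\rest n}$, the open set $\pi_n^{-1}[b]$ meets $N_s$ for every $s$ of length $n$. Hence $\bigcup_{n\ge k}\pi_n^{-1}[b]$ is open and dense for each $k$. The set $M_b$ is the union of the complements of these sets, so it is meagre.

Given $M\in\M$, write $M$ as the union of an increasing sequence of nowhere dense sets $E_n$, and let
\[
E=\bigcup_{n<\omega}\pi_n[E_n].
\]
Each $\pi_n[E_n]$ is a subset of $N_{z\rest n}$, and is nowhere dense as a union of $2^n$ nowhere dense sets. Every non-empty open set includes some $N_t$ with $z\notin N_t$, and such an $N_t$ can meet $\pi_n[E_n]$ only for $n<\abs{t}$. Therefore $E$ is nowhere dense. Since $U$ is an ultrafilter, Lemma~\ref{lemma:boundary} gives $c_M\in U$ disjoint from $E$.

If $x\in M$, then $\pi_n(x)\in E$ for almost all $n$. Consequently, for all $b\in U$,
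\[
c_M\supseteq b\implies M\subseteq M_b.
\]
This is the required connection. It shows that the sets $M_b$, for $b$ in any base of $U$, are cofinal in $\M$.
\end{proof}

We turn to the construction of an ultrafilter with a small base. Each guess will contribute a decreasing $\omega$-sequence of generators, much as each generic object does in the forcing constructions of \cite[Section 3]{BP}.

\begin{theorem}\label{theorem:diamond}
If $\diamondsuit(\RC)$ holds, then some ultrafilter on $\C$ has a base of size at most $\aleph_1$.
\end{theorem}
\begin{proof}
For each limit ordinal $\delta<\omega_1$, fix a bijection $e_\delta\colon\omega\to\delta$. Given a sequence $\vec b=\Seq{b_\xi}{\xi<\delta}$ in $\C$, let $s_n(\vec b)$ be the first $s\in\Tree$ such that
\[
N_s\subseteq b_{e_\delta(0)}\cap\dots\cap b_{e_\delta(n)},
\]
or the empty string if there is none. Define
\[
F_\delta(c,\vec b)=\Seq[\big]{c/s_n(\vec b)}{n<\omega}.
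\]
This function is Borel, because $s_n$ is a Borel function with countably many values, and the code of $c/s$ is $\Set{t}{s\cat t\in\hat c}$. Let $g$ be given by Lemma~\ref{lemma:coding}.

We define $\vec b=\Seq{b_\xi}{\xi<\omega_1}$ by recursion. Let $b_k=\Can$ for $k<\omega$. At a limit ordinal $\delta$, write $s^\delta_n=s_n(\vec b\rest\delta)$ and let
\[
b_{\delta+k}=\bigvee_{n\ge k}s^\delta_n\cat g(\delta)(n)\qquad(k<\omega).
\]

By induction on limit ordinals $\delta\le\omega_1$, the family $\Set{b_\xi}{\xi<\delta}$ has the finite intersection property. Only the step from $\delta$ to $\delta+\omega$ needs an argument. If the property holds at $\delta$, then the set $s^\delta_n\cat g(\delta)(n)$ is included in both $b_{e_\delta(i)}$ and $b_{\delta+i}$ for all $i\le n$. This set is non-empty for infinitely many $n$, since $g(\delta)\notin\Fin$, so the property holds at $\delta+\omega$.

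The finite intersections of the sets $b_\xi$ thus form a base of a proper filter $U$. Given $c\in\C$, take a limit $\delta$ such that $F_\delta(c,\vec b\rest\delta)\mathrel{R}g(\delta)$. Then there are $d\in\{c,\neg c\}$ and $k<\omega$ such that $g(\delta)(n)\subseteq d/s^\delta_n$ for all $n\ge k$. This means that $b_{\delta+k}\subseteq d$, and so $d\in U$. Hence $U$ is an ultrafilter.
\end{proof}

Putting the two theorems together, we obtain the result announced in the introduction.

\begin{corollary}[{Brendle, Hru\v{s}\'ak, and Parente~\cite[Corollary 5.7]{BHP}}]\label{corollary:main}\leavevmode
\begin{enumerate}
\item $\cof(\M)\le\uu(\C)$.
\item The relational system $\RC$ is Borel and, if $\diamondsuit(\RC)$ holds, then $\uu(\C)=\aleph_1$.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{theorem:lower} gives (1). Since $\cof(\M)$ is uncountable by the Baire category theorem, (2) follows from (1), Proposition~\ref{proposition:borel}, and Theorem~\ref{theorem:diamond}.
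\end{proof}

\section{Reaping}\label{section:reap}

Although the invariants of the reduced power played no part above, they can be computed along the same lines. The \emph{reaping number} $\rr(\Pow/\Fin)$ is the least size of a subset of $\Pow\setminus\Fin$ which contains, for every $h$, some $r$ with $h\mathrel{R}r$. The \emph{splitting number} $\sss(\Pow/\Fin)$ is the least size of a set $H\subseteq\Pow$ for which no $r\notin\Fin$ satisfies $h\mathrel{R}r$ for all $h\in H$. The classical cardinals $\rr$ and $\sss$ arise in the same way from the system $\RP$, in which $X\subseteq\omega$ is related to an infinite $Y\subseteq\omega$ if $X$ \emph{does not split} $Y$, that is, if $Y\cap X$ or $Y\setminus X$ is finite.

Let $\sigma^n\colon\Can\to\Can$ be the map which deletes the first $n$ digits. Like $\pi_n$, it takes nowhere dense sets to nowhere dense sets.

\begin{lemma}\label{lemma:shift}
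$\langle\M,\subseteq,\M\rangle\leT\RC$.
\end{lemma}
\begin{proof}
For $r\notin\Fin$, let $M_r=\Set{x\in\Can}{\sigma^n(x)\notin r(n)\text{ for almost all }n}$. For infinitely many $n$, the preimage of $r(n)$ under $\sigma^n$ is an open set meeting every $N_s$ with $\abs{s}=n$. Hence $M_r$ is meagre, as in Theorem~\ref{theorem:lower}.

If $M$ is an increasing union of nowhere dense sets $E_n$, use Lemma~\ref{lemma:boundary} to choose $h(n)$ with $\sigma^n[E_n]\subseteq\partial h(n)$. If $h\mathrel{R}r$, then $r(n)$ is disjoint from $\sigma^n[E_n]$ for almost all $n$, and therefore $M\subseteq M_r$.
\end{proof}

The original proof of the next theorem relies on results of Keremedis~\cite{Keremedis} and of Balcar, Hern\'andez-Hern\'andez, and Hru\v{s}\'ak~\cite{BHH}. We use only the inequalities $\add(\M)\le\min\{\bb,\cov(\M)\}$ and $\max\{\dd,\non(\M)\}\le\cof(\M)$ of Cicho\'n's diagram. The idea of choosing first a point and then a dominating function comes from the classical proof that these two inequalities are equalities; for all of this, see Blass~\cite[Section 5]{Blass}.

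\begin{theorem}[{\cite[Corollary 4.10]{BHP}}]
We have
\[
\rr(\Pow/\Fin)=\rr+\cof(\M)\quad\text{and}\quad\sss(\Pow/\Fin)=\min\{\sss,\add(\M)\}.
\]
\end{theorem}
\begin{proof}
As in \cite[Proposition 4.3]{BHP}, send $X\subseteq\omega$ to the sequence with value $\Can$ on $X$ and $\emptyset$ elsewhere, and send $r$ to $\Set{n}{r(n)\ne\emptyset}$. These maps witness $\RP\leT\RC$. Together with Lemma~\ref{lemma:shift}, this gives $\ge$ in the first equality and $\le$ in the second.

For the converse, given $h\in\Pow$, consider the meagre set $Z_h=\bigcup_{n<\omega}\partial h(n)$. For $x\notin Z_h$, let $X_{h,x}=\Set{n}{x\in h(n)}$, and let $d_{h,x}(n)$ be the least $k$ such that $N_{x\rest k}$ is included in $h(n)$ or in $\neg h(n)$. For $x\in\Can$, $d\colon\omega\to\omega$, and an infinite $Y\subseteq\omega$, let $r_{x,d,Y}(n)$ be $N_{x\rest d(n)}$ if $n\in Y$ and $\emptyset$ otherwise. Then $h\mathrel{R}r_{x,d,Y}$ holds whenever
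\[
x\notin Z_h,\qquad d_{h,x}(n)\le d(n)\text{ for almost all }n,\qquad X_{h,x}\text{ does not split }Y.
\]
Letting $x$, $d$, and $Y$ range over a non-meagre set, a dominating family, and a reaping family, we obtain $\rr(\Pow/\Fin)\le\non(\M)\cdot\dd\cdot\rr\le\rr+\cof(\M)$. Dually, given fewer than $\min\{\cov(\M),\bb,\sss\}$ sequences $h$, we can choose first $x$, then $d$, and then $Y$ so that the three conditions hold for all of them. Thus $\sss(\Pow/\Fin)\ge\min\{\sss,\add(\M)\}$.
\end{proof}

Finally, we recover the comparison with dense sets of rationals, without passing through divergent sequences. A set $D\subseteq\Tree$ is \emph{dense} if every string has an extension in $D$, and $K\subseteq\Tree$ is \emph{nowhere dense} if every string extends to one with no extension in $K$. Let $\mathbf{D}(\Tree)$ be the system in which a nowhere dense $K$ is related to a dense $D$ if $K\cap D$ is finite. In the \emph{sequential composition} $\mathbf{A}\mathbin{;}\mathbf{B}$, a pair $\langle x,f\rangle$ with $x\in A_-$ and $f\colon A_+\to B_-$ is related to $\langle a,b\rangle\in A_+\times B_+$ if $x\mathrel{A}a$ and $f(a)\mathrel{B}b$.

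\begin{proposition}[{\cite[Theorem 4.8]{BHP}}]
We have
\[
\mathbf{D}(\Tree)\leT\RC\leT\mathbf{D}(\Tree)\mathbin{;}\RP.
\]
\end{proposition}
\begin{proof}
Given a nowhere dense $K$, let $E\subseteq\Can$ consist of the members of $K$ extended by zeros. If $t$ has no extension in $K$, then $N_{t\cat 1}\cap E=\emptyset$, so $E$ is nowhere dense. By Lemma~\ref{lemma:boundary}, choose $h(n)$ with $\sigma^n[E]\subseteq\partial h(n)$. Given $r\notin\Fin$, choose $t_n$ with $N_{t_n}\subseteq r(n)$ whenever $r(n)\ne\emptyset$, and form the dense set
\[
D_r=\Set{u\cat t_n}{r(n)\ne\emptyset\text{ and }\abs{u}=n}.
\]
If such a string $u\cat t_n$ is in $K$, then $r(n)$ meets $\sigma^n[E]$. When $h\mathrel{R}r$, this happens for only finitely many $n$, so $K\cap D_r$ is finite. This proves the first reduction.

For the second, we repeat the argument of \cite{BHP}. Write $w_n$ for the string of $n$ zeros followed by a one. Given $h\in\Pow$, the set
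\[
K_h=\Set{w_n\cat t}{n<\omega\text{ and }N_t\text{ meets both }h(n)\text{ and }\neg h(n)}
\]
is nowhere dense. For each dense $D$, choose strings $t^D_n$ with $w_n\cat t^D_n\in D$, and let $f_h(D)=\Set{n}{N_{t^D_n}\subseteq h(n)}$. For an infinite $Y\subseteq\omega$, let $r_{D,Y}(n)$ be $N_{t^D_n}$ if $n\in Y$ and $\emptyset$ otherwise. If $K_h\cap D$ is finite, then for almost all $n$ the set $N_{t^D_n}$ is included in $h(n)$ or in $\neg h(n)$. If, moreover, $f_h(D)$ does not split $Y$, then $h\mathrel{R}r_{D,Y}$, as required.
\end{proof}

\end{document}
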